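\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\C{{\cal C}}
\def\S{{\cal S}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\meas{\hbox{meas}}
\def\prob{\hbox{Prob.}}
\def\qedbox{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Markovian Solutions to Discontinuous ODEs\\ via Occupation Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Mazzola and Nguyen described the Markov processes whose paths solve a scalar ODE $\dot x=f(x)$, with $f$ bounded and regulated, in terms of an atomless measure on $f^{-1}(0)$, stopping points, exponential waiting times, and branching probabilities. We give a short proof of their theorem. The measure and the waiting times are read off from the expected time that the process spends in a set, and a single linear equation shows that these expected times determine the law. We also correct the statement: the description holds if and only if the process starts afresh when it first reaches a point. This property is used tacitly in the original proof, and an example shows that it does not follow from the Markov property at fixed times.
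\end{abstract}

\section{Introduction}
\label{s:1}

We study the scalar Cauchy problem
\begin{equation}\label{ode}
\dot x~=~f(x),\qquad\qquad x(0)~=~x_0,
\end{equation}
where $f$ need not be continuous. A {\em solution} is always understood in the sense of Carath\'eodory: $x(t)=x_0+\int_0^t f(x(s))\,ds$ for all $t\geq 0$. The hypotheses on $f$ are those of \cite{BMN}.
\begin{itemize}
\item[{\bf (A1)}] {\it One has $|f|\leq M$ for some constant $M>0$, and the one-sided limits $f(x-)$, $f(x+)$ exist for all $x\in\R$.}
\item[{\bf (A2)}] {\it One has $f(y)=0$ whenever $f(y-)f(y+)=0$, and also whenever $f(y-)>0>f(y+)$.}
\end{itemize}
We write $Z\doteq f^{-1}(0)$. Since (\ref{ode}) can have many solutions, one may choose among them at random. Let $\C$ be the space of continuous paths $\R_+\to\R$, with coordinate process $X_t$.

\begin{definition}\label{d:flow}
A {\bf Markov flow} is a family $(\PP_x)_{x\in\R}$ of probability measures on $\C$, Borel measurable in $x$, such that
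\begin{itemize}
\item[(i)] $\PP_x$ is concentrated on solutions starting at $x$;
\item[(ii)] for each $t\geq 0$, given $(X_s)_{s\leq t}$, the path $X_{t+\cdot}$ has conditional law $\PP_{X_t}$.
\end{itemize}
\end{definition}
A Markov flow is determined by its transition kernels $P_t(x,A)\doteq\PP_x\{X_t\in A\}$. The main theorem of Bressan, Mazzola and Nguyen \cite[Theorem 5.1]{BMN} describes these kernels by means of the following data.
\begin{itemize}
\item[{\bf (Q1)}] A positive, atomless Borel measure $\mu$ concentrated on $Z$, possibly infinite, which slows the motion down.
\item[{\bf (Q2)}] A countable set $\S\subseteq Z$ of points where the motion ends.
\item[{\bf (Q3)}] A countable set $\S^*=\{y_1,y_2,\ldots\}\subseteq Z$ and rates $\lambda_j>0$. At $y_j$ the motion pauses for an exponential time with mean $1/\lambda_j$.
\item[{\bf (Q4)}] A map $\Theta:\Omega^*\to[0,1]$ giving the probability of moving up. Here $\Omega^*$, defined in Section~\ref{s:3}, is the countable set of points that a solution can leave in either direction.
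\end{itemize}

The statement needs a correction. Set $T_y\doteq\inf\{t\geq 0\,;~X_t=y\}$ and $p(x,y)\doteq\PP_x\{T_y<\infty\}$. Every flow built from {\bf (Q1)--(Q4)} has the {\em restart property}
\begin{itemize}
\item[{\bf (R)}] {\it For all $x,y\in\R$ and all Borel sets $B\subseteq\C$,}
$$\PP_x\bigl\{T_y<\infty,~X_{T_y+\cdot}\in B\bigr\}~=~p(x,y)\,\PP_y(B).$$
\end{itemize}
This is the Markov property at first arrival times, in its weakest form. The proof in \cite{BMN} relies on it when it splits a passage time into independent passage times over subintervals. However, {\bf (R)} does not follow from Definition~\ref{d:flow}, and without it the theorem is false (Example~\ref{e:counter}). We prove that a Markov flow is described by {\bf (Q1)--(Q4)} {\em if and only if} it satisfies {\bf (R)}. The characterization is thus established for every flow for which it is true. The construction of a flow from the data also requires a compatibility condition at branching points, which excludes no Markov flow (Remark~\ref{r:C}).

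The original proof first classifies the deterministic semigroups. It then deletes the waiting times one at a time, passes to the limit by a closure theorem for solutions, shows by a variance estimate that the limit is deterministic, and finally restores the waiting times. None of these steps is needed here. We work instead with the {\em Green measure}
$$G_x(A)~\doteq~\EE_x\Big[\meas\{t\geq 0\,;~X_t\in A\}\Big].$$
On an interval which is crossed upward, the measures $G_x$ are, up to normalization, restrictions of a single measure $m$. The ODE forces $m=dz/f(z)$ outside $Z$, so that
$$m~=~\frac{dz}{f(z)}+\mu+\sum_j\frac{1}{\lambda_j}\,\delta_{y_j}$$
for some atomless $\mu$ and some $y_j,\lambda_j$. This defines the data. The flow built from them has the same Green measures as the given one, and hence the same law. That the waiting times are independent and exponential, and that the remaining motion is deterministic, are consequences and need no separate proof.

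\begin{example}{\rm
For $f(x)=\min\{1,|x|^{1/2}\}$ the only possibilities are $m=dz/f(z)+c\,\delta_0$, with $0\leq c\leq\infty$. Paths go straight through the origin if $c=0$, stop there if $c=\infty$, and otherwise wait for an exponential time with mean $c$.}
\end{example}

Section~\ref{s:2} expresses the ODE in terms of occupation measures. In Section~\ref{s:3} we build a Markov flow from the data, and in Section~\ref{s:4} we prove the characterization. Section~\ref{s:5} contains the counterexample, and shows that {\bf (R)} is automatic when the zeros of $f$ are isolated.

Random selections of solutions were proposed in \cite{E}, and the basic theory of (\ref{ode}), including the monotonicity of solutions, is due to Binding \cite{Binding}. The construction in Section~\ref{s:3} and the geometric tail bound leading to (\ref{bound}) come from \cite{BMN}, whose numbering we quote from the arXiv version. Approximations of these flows by diffusions are studied in \cite{BMN2}. Describing a one-dimensional process by its mean passage times is a classical idea of diffusion theory \cite{Dynkin, IM}. That theory does not cover the present flows, since it assumes a strong Markov property which fails at the instant a path leaves a waiting point. The identity (\ref{kac}) is the one underlying Kac's moment formula; see \cite{FP}. No result from these works is used without proof.

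\section{Occupation measures of solutions}
\label{s:2}

Set $f^+\doteq\max\{f,0\}$ and $f^-\doteq\max\{-f,0\}$, with the convention $1/0=+\infty$. The {\em occupation measure} of a path $x(\cdot)$ is $A\mapsto\meas\{t\geq 0\,;~x(t)\in A\}$. Replacing $f(x)$ by $-f(-x)$ preserves {\bf (A1)-(A2)}. Hence each statement about upward motion has a mirror version, which we use freely.

\begin{lemma}\label{l:1}
Every solution is monotone. If a solution starting at $x$ reaches $y>x$, then its occupation measure $N$ is finite on $[x,y[\,$, and
\begin{equation}\label{occ}
N~=~\frac{dz}{f^+(z)}+N|_Z\qquad\hbox{on}~~[x,y[\,.
\end{equation}
In particular, $f>0$ a.e.~on $[x,y[\,$, and no solution can move down from a point of $]x,y]$.
\end{lemma}

{\bf Proof.} If $x(t_1)=x(t_2)$, a change of variables gives
$$\int_{t_1}^{t_2}|\dot x|^2\,dt~=~\int_{t_1}^{t_2}f(x(t))\,\dot x(t)\,dt~=~\int_{x(t_1)}^{x(t_2)}f(z)\,dz~=~0.$$
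The level sets of the continuous map $x(\cdot)$ are therefore intervals, so $x(\cdot)$ is monotone.

Now $N([x,y[)=T_y<\infty$, and for $z\in[x,y]$ we have
$$\int_{[x,z[}f\,dN~=~\int_0^{T_z}f(x(t))\,dt~=~z-x.$$
Thus $f\,dN$ is Lebesgue measure on $[x,y[\,$. This yields $f>0$ a.e., and (\ref{occ}). A solution moving down from $z\in\,]x,y]$ would require $f<0$ a.e.~on some interval $]z-\ve,z[\,$, which is impossible.
\qedbox

\begin{lemma}\label{l:2}
Let $N=dz/f^+(z)+\kappa$, where $\kappa$ is a positive, possibly infinite, Borel measure concentrated on $Z$. If $f(x)=0$ or $f(x+)>0$, then
$$\xi(t)~\doteq~\sup\bigl\{y\geq x\,;~N([x,y[)\leq t\bigr\}$$
is a solution starting at $x$. Its arrival time at $y\geq x$ is $T_y=N([x,y[)$. If this is finite, the occupation measure of $\xi$ equals $N$ on $[x,y[\,$.
\end{lemma}

{\bf Proof.} Since $N\geq dz/M$, the nondecreasing map $\xi$ is Lipschitz continuous, with $\xi(0)=x$. Moreover, $\xi(t)\geq y$ if and only if $N([x,y[)\leq t$. This gives the last two assertions.

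Fix $t$ and let $y=\xi(t)$. As $N([x,y[)$ is finite, $f>0$ a.e.~on $[x,y[\,$, and
$$\int_0^t f(\xi(s))\,ds~=~\int_{[x,y[}f\,dN+(t-T_y)f(y)~=~y-x+(t-T_y)f(y).$$
We must show that the last term vanishes. Suppose $f(y)\neq0$. Then $f(y+)>0$: for $y=x$ this is our hypothesis, and for $y>x$ it follows from $f(y-)\geq0$ and {\bf (A2)}. Hence $N([y,y+\ve[)\to0$ as $\ve\to0$. Since $N([x,y+\ve[)>t$ for all $\ve>0$, we obtain $T_y=t$.
\qedbox

\section{A Markov flow with prescribed data}
\label{s:3}

Let $\Omega^*$ be the set of points $x$ such that, for some $\ve>0$, the function $1/f^+$ is integrable on $[x,x+\ve]$ and $1/f^-$ is integrable on $[x-\ve,x]$. Its points are isolated, so it is countable.

Given the data {\bf (Q1)--(Q4)}, let $Y_j$ be independent random variables with $\prob\{Y_j>s\}=e^{-\lambda_js}$, and define the measures
\begin{equation}\label{meas}
\begin{array}{c}
\displaystyle\nu^\pm~\doteq~\frac{dz}{f^\pm(z)}+\mu+\sum_{y\in\S}\infty\cdot\delta_y\,,\\[5mm]
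\displaystyle N^\pm~\doteq~\nu^\pm+\sum_jY_j\,\delta_{y_j}\,,\qquad\qquad
m^\pm~\doteq~\nu^\pm+\sum_j\frac1{\lambda_j}\,\delta_{y_j}\,.
\end{array}
\end{equation}
Thus $m^\pm$ is the mean of $N^\pm$. A sum of distinct $Y_j$ satisfies $\EE\bigl[e^{-\sum Y_j}\bigr]=\prod(1+1/\lambda_j)^{-1}$. Hence, for each interval $I$,
\begin{equation}\label{01}
N^\pm(I)<\infty~\hbox{ a.s.~if }~m^\pm(I)<\infty,\qquad\quad N^\pm(I)=\infty~\hbox{ a.s.~otherwise.}
\end{equation}
The {\em upward} and {\em downward paths} from $x$ are
\begin{equation}\label{paths}
X^+_t\doteq\sup\bigl\{y\geq x\,;~N^+([x,y[)\leq t\bigr\},\qquad
X^-_t\doteq\inf\bigl\{y\leq x\,;~N^-(]y,x])\leq t\bigr\}.
\end{equation}
Let $\Omega^+$ be the set of points $x$ with $\nu^+([x,x+\ve[)<\infty$ for some $\ve>0$. Similarly, let $\Omega^-$ be the set of points with $\nu^-(]x-\ve,x])<\infty$ for some $\ve>0$. Then $\Omega^+\cap\Omega^-\subseteq\Omega^*$, and we set
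$$\theta(x)~\doteq~\left\{\begin{array}{cl}
\Theta(x)&\hbox{if}~~x\in\Omega^+\cap\Omega^-,\\
0&\hbox{if}~~x\in\Omega^-\setminus\Omega^+,\\
1&\hbox{if}~~x\notin\Omega^-.\end{array}\right.$$
Independently of the $Y_j$, we choose $X^+$ with probability $\theta(x)$, and $X^-$ otherwise. (Outside $\Omega^+\cup\Omega^-$ both paths are constant, and the choice has no effect.) The law of the resulting path is denoted by $\widehat\PP_x$, and all related quantities carry a hat.

This is the process of \cite[Section 4]{BMN}, written in terms of arrival times. Indeed, $\Omega^\pm$ are the sets so named there, setting all $Y_j=0$ in (\ref{paths}) gives the deterministic trajectories $S_t^\pm(x)$ of that paper, and each $Y_j$ delays these at $y_j$. We impose the compatibility condition
\begin{itemize}
\item[{\bf (C)}] {\it If $0<\theta(x)<1$, then $\sum_{|y_j-x|<\ve}1/\lambda_j<\infty$ for some $\ve>0$.}
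\end{itemize}
At such a point $x$, it ensures that both paths leave $x$, and at the same time $N^+(\{x\})=N^-(\{x\})$.

\begin{remark}\label{r:C}{\rm
No Markov flow is lost by {\bf (C)}. Let $0<\theta(x)<1$. If the series diverges on both sides of $x$, both paths are constant and we can reset $\Theta(x)=1$. If it diverges on one side only, then $h(t)\doteq\widehat P_t(x,\{x\})$ tends to $\theta(x)$ or to $1-\theta(x)$ as $t\to\infty$. But a Markov process with monotone paths must satisfy $h(2t)=h(t)^2$.}
\end{remark}

\begin{proposition}\label{p:model}
If {\bf (C)} holds, then $(\widehat\PP_x)$ is a Markov flow satisfying {\bf (R)}. For $x<y$,
\begin{equation}\label{phat}
\widehat p(x,y)=\theta(x)~~\hbox{ if }~m^+([x,y[)<\infty,\qquad\quad\widehat p(x,y)=0~~\hbox{ otherwise.}
\end{equation}
Moreover, when $\widehat p(x,y)>0$,
\begin{equation}\label{Ghat}
\widehat G_x(\{x\})=m^+(\{x\}),\qquad\quad\widehat G_x=\theta(x)\,m^+~~\hbox{ on }~]x,y[\,.
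\end{equation}
\end{proposition}

{\bf Proof.} {\bf 1.} Borel measurability in $x$ is clear from (\ref{paths}). If $f(x)\neq0$, then by {\bf (A2)} $f$ is bounded away from zero near $x$. In this case $x\in\Omega^+$ if and only if $f(x+)>0$, and $x\in\Omega^-$ if and only if $f(x-)<0$. By {\bf (A2)} at least one of these holds. Hence, for every $x$, Lemma~\ref{l:2} or its mirror version applies to the chosen path, which is thus a solution. The same lemma, together with (\ref{01}) and {\bf (C)}, gives (\ref{phat}) and (\ref{Ghat}).

If $X^+$ reaches $y>x$, then $f>0$ a.e.~on $]x,y[\,$. Therefore $y\notin\Omega^-$, and
\begin{equation}\label{up}
\hbox{the upward path from $y$ has law $\widehat\PP_y$.}
\end{equation}
The event $\{T_y<\infty\}$ depends only on the chosen direction and on the $Y_j$ with $y_j<y$. After $T_y$ the process follows the upward path from $y$, which depends only on the $Y_j$ with $y_j\geq y$. This proves {\bf (R)}.
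\medskip

{\bf 2.} Fix $x$ and $t>0$, and call $z\doteq X_t^+$. We claim that, given $(X^+_s)_{s\leq t}$, the path $X^+_{t+\cdot}$ is distributed as the upward path from $z$.

Let $b\doteq\sup\{y\geq x\,;~m^+([x,y[)<\infty\}$. By (\ref{01}), almost surely $N^+([x,y[)$ is finite for $y<b$ and infinite for $y>b$. So upward paths from points of $[x,b[$ never pass $b$, and $z\leq b$. If $z=b$ has positive probability, then $m^+([x,b[)<\infty$. In that case $m^+([b,y[)=\infty$ for all $y>b$, and the upward path from $b$ is constant. The claim thus holds on $\{z=b\}$.

For $y_j\in[x,b[$ define
$$c_j~\doteq~\max\bigl\{t-N^+([x,y_j[),\,0\bigr\},\qquad\qquad R_j~\doteq~Y_j-c_j\,.$$
Then $\{z\leq y_j\}=\{R_j\geq0\}$, and on this event $R_j$ is the unused part of $Y_j$. When $z<b$ we have $N^+([x,z[)\leq t\leq N^+([x,z])$, and therefore
$$N^+([x,y[)-t~=~\nu^+([z,y[)+\sum_{y_j\in[z,y[}R_j\qquad\quad\hbox{for}~~z<y\leq b.$$
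In other words, $X^+_{t+\cdot}$ is the upward path from $z$ with waiting times $R_j$.

Freeze all waiting times except $Y_j$. Then $c_j$ is a constant. On the event $\{Y_j\geq c_j\}$, neither the path on $[0,t]$ nor any $c_k$ depends on $Y_j$. Using the lack of memory of one $Y_j$ at a time, we get
$$\EE\Big[H\prod_{j\in J}{\bf 1}_{\{R_j\geq s_j\}}\Big]~=~\EE\Big[H\prod_{j\in J}{\bf 1}_{\{z\leq y_j\}}\Big]\cdot\prod_{j\in J}e^{-\lambda_js_j}$$
for every finite set $J$ of such indices, all $s_j\geq0$, and every bounded measurable function $H$ of $(X_s^+)_{s\leq t}$. Given the past, the $R_j$ with $y_j\in[z,b[$ are thus independent and exponential, with rates $\lambda_j$. The claim follows.
\medskip

{\bf 3.} On $\{X_t\neq x\}$ the past reveals the direction, so the Markov property follows from step {\bf 2} and (\ref{up}), or from their mirror versions. On $\{X_t=x\}$ it follows from step {\bf 2} if $\theta(x)\in\{0,1\}$. If $0<\theta(x)<1$, then by {\bf (C)} the event $\{X_t=x\}$ is independent of the direction. On this event the future is therefore an upward or a downward path from $x$, with probabilities $\theta(x)$ and $1-\theta(x)$, as required.
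\qedbox

\section{Characterization of Markov flows}
\label{s:4}

\begin{theorem}\label{t:main}
Assume {\bf (A1)-(A2)}. For a family $(\PP_x)_{x\in\R}$ of probability measures on $\C$, the following are equivalent.
\begin{itemize}
\item[(I)] $(\PP_x)$ is a Markov flow satisfying {\bf (R)}.
\item[(II)] There are data {\bf (Q1)--(Q4)}, satisfying {\bf (C)}, such that $\PP_x=\widehat\PP_x$ for all $x$.
\end{itemize}
In particular, a Markov flow has transition kernels of the form $\widehat P_t$ if and only if it satisfies {\bf (R)}.
\end{theorem}

{\bf Proof.} Proposition~\ref{p:model} shows that (II) implies (I). Assume now (I), and let
$$u(x)~\doteq~\PP_x\{X_t>x~\hbox{ for some }t\}.$$
Call $x$ a {\em trap} if $\PP_x$ is concentrated on the constant path. Call an interval $[x,y[$ or $]y,x]$ {\em crossed} if $p(x,y)>0$. A point which is not a trap is the closed endpoint of some crossed interval. We write the arguments for upward motion only.
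\medskip

{\bf 1.} Let $I=[x,y[$ be crossed, and choose $\tau$ with $\delta\doteq\PP_x\{T_y\leq\tau\}>0$. By {\bf (R)}, $\PP_z\{T_y\leq\tau\}\geq\delta$ for every $z\in I$. A monotone path cannot return to $I$ after leaving it, so the Markov property gives $\PP_z\{X_{k\tau}\in I\}\leq(1-\delta)^k$ for all $k\geq0$. Hence
\begin{equation}\label{bound}
G_z(I)~\leq~\tau/\delta\qquad\quad\hbox{for all}~~z\in I.
\end{equation}
Almost every path from $z\in I$ thus leaves $I$. It follows that $I$ contains no trap, that $p(z,y)=u(z)$, and that the path from $z$ moves down with probability $1-u(z)$. For $z\in\,]x,y[\,$, Lemma~\ref{l:1} gives $u(z)=1$. Since $p(x,z)=u(x)$, property {\bf (R)} yields
\begin{equation}\label{restr}
G_x~=~u(x)\,G_z\quad\hbox{on}~~[z,+\infty[\,,\qquad\quad\hbox{for all}~~z\in\,]x,y[\,.
\end{equation}

{\bf 2.} We now define the data. On the interior of a crossed interval $[x,y[$ consider the measure $G_x/u(x)$, and on the interior of a crossed interval $]y,x]$ the measure $G_x/(1-u(x))$. If two such interiors overlap, the intervals have the same orientation by Lemma~\ref{l:1}, and the measures agree on the overlap by (\ref{restr}). We obtain a locally finite measure $m$ on the union $V$ of these open intervals. By (\ref{restr}), $m(\{z\})=G_z(\{z\})$ for $z\in V$. Define:
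\begin{itemize}
\item $\S^*=\{y_j\}\doteq\{z\,;~0<G_z(\{z\})<\infty\}$, with $1/\lambda_j\doteq G_{y_j}(\{y_j\})$. This set is countable: its points are not traps, so each is an atom of $m$ or an endpoint of a component of $V$.
\item $\mu$ is the restriction of $m$ to $(V\cap Z)\setminus\S^*$, extended by zero. It is atomless.
\item $\S$ is a countable dense subset of the set of traps, together with the countably many traps which are isolated from the other traps on at least one side. Then every half-open interval which contains a trap meets $\S$.
\item $\Theta$ is the restriction of $u$ to $\Omega^*$.
\end{itemize}
A solution can rest only at a zero of $f$, hence $\S\cup\S^*\subseteq Z$.
\medskip

{\bf 3.} Let $I=[x,y[$ be crossed. Under $\PP_x$, the path reaches $y$ with probability $u(x)$, and otherwise almost surely avoids $]x,y[\,$. Averaging (\ref{occ}), we find $m=dz/f^+(z)+m|_Z$ on $]x,y[\,$. Since $I\cap\S=\emptyset$, comparison with (\ref{meas}) gives
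\begin{equation}\label{G}
G_x(\{x\})=m^+(\{x\}),\qquad\quad G_x=u(x)\,m^+~~\hbox{ on }~]x,y[\,.
\end{equation}
In particular, $m^+(I)<\infty$ and $x\in\Omega^+$.

Thus, if $x$ is not a trap, $u(x)>0$ implies $x\in\Omega^+$. Symmetrically, $u(x)<1$ implies $x\in\Omega^-$. By the definition of $\theta$, this shows that $\theta(x)=u(x)$ unless $x$ is a trap. If $0<\theta(x)<1$, then $0<u(x)<1$, so there are crossed intervals $[x,y[$ and $]y',x]$. They have finite measure for $m^+$ and $m^-$ respectively, which proves {\bf (C)}. Proposition~\ref{p:model} now applies, and (\ref{phat}), (\ref{Ghat}), (\ref{G}) give
\begin{equation}\label{same}
p(x,y)=\widehat p(x,y)\quad\hbox{and}\quad G_x=\widehat G_x~\hbox{ on }~[x,y[\,,\qquad\hbox{whenever $[x,y[$ is crossed.}
\end{equation}

{\bf 4.} Conversely, let $x<y$ and $\widehat p(x,y)>0$. We show that $[x,y[$ is crossed. By (\ref{phat}) we have $m^+([x,y[)<\infty$. So $[x,y[$ misses $\S$ and contains no trap, and $u(x)=\theta(x)>0$. Let
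$$b~\doteq~\sup\bigl\{z\in\,]x,y]\,;~p(x,z)>0\bigr\}.$$
By (\ref{G}), $G_x([x,b[)\leq m^+([x,y[)<\infty$. Almost every path that moves up from $x$ therefore reaches $b$, and $p(x,b)>0$. Suppose $b<y$. Then $b$ is not a trap, and by Lemma~\ref{l:1} no solution moves down from $b$. Hence $p(b,z)>0$ for some $z\in\,]b,y]$. By {\bf (R)} we get $p(x,z)>0$, contrary to the definition of $b$. Thus $b=y$.
\medskip

{\bf 5.} Next, we show that $T_y$ has the same law under $\PP_x$ and $\widehat\PP_x$, for all $x<y$. If $I=[x,y[$ is not crossed, then by step {\bf 4} $T_y=\infty$ almost surely under both measures.

Let $I$ be crossed. For $\alpha>0$ set $\vp(z)\doteq\EE_z[e^{-\alpha T_y}]$, with $e^{-\infty}=0$. Every monotone path starting in $I$ satisfies
$${\bf 1}_{\{T_y<\infty\}}-e^{-\alpha T_y}~=~\alpha\int_0^\infty{\bf 1}_I(X_s)\,e^{-\alpha T_y(X_{s+\cdot})}\,ds.$$
Indeed, if $T_y=\infty$ both sides vanish, and otherwise the right hand side equals $\alpha\int_0^{T_y}e^{-\alpha(T_y-s)}ds$. Taking expectations and using the Markov property at time $s$, we obtain
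\begin{equation}\label{kac}
\vp(z)+\alpha\int_I\vp\,dG_z~=~p(z,y)\qquad\quad\hbox{for all}~~z\in I.
\end{equation}
The function $\widehat\vp$ solves the same equation. To see this, note that $[z,y[$ is crossed, so (\ref{same}) applies to it, while $G_z$ and $\widehat G_z$ both vanish on $[x,z[$ by Lemma~\ref{l:1}. Subtracting the two equations and using (\ref{bound}), we get
$$\sup_I|\vp-\widehat\vp|~\leq~\frac{\alpha\tau}{\delta}\,\sup_I|\vp-\widehat\vp|.$$
Hence $\vp(x)=\widehat\vp(x)$ for $0<\alpha<\delta/\tau$, and by analyticity for all $\alpha>0$. The two laws of $T_y$ have the same Laplace transform, so they coincide.
\medskip

{\bf 6.} By monotonicity, $P_t(x,[y,+\infty[)=\PP_x\{T_y\leq t\}$ for $y>x$, and $P_t(x,\,]-\infty,y])=\PP_x\{T_y\leq t\}$ for $y<x$. The same holds for $\widehat P_t$. Step {\bf 5} and its mirror version thus give $P_t=\widehat P_t$. Markov flows with the same kernels coincide, which proves (II) and the last assertion.
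\qedbox

\section{The role of the restart property}
\label{s:5}

We first show that {\bf (R)} cannot be dropped from Theorem~\ref{t:main}, even for continuous $f$.

\begin{example}\label{e:counter}{\rm
Let $y_j\doteq-4^{-j}$ for $j\geq1$, and
$$Z~\doteq~\{0,y_1,y_2,\ldots\},\qquad\qquad f(x)~\doteq~\min\bigl\{1,~\hbox{dist}(x,Z)^{1/2}\bigr\}.$$
Then {\bf (A1)-(A2)} hold and $\Omega^*=\emptyset$. A gap of $Z$ of length $\ell$ contributes $2\sqrt{2\ell}$ to the integral of $1/f$, so $1/f$ is locally integrable.

Take $\mu=0$, $\S^*=\{y_j\}$ and $\lambda_j=2^j$. Let $(\PP'_x)$ and $(\PP''_x)$ be the flows of Proposition~\ref{p:model} with $\S=\{0\}$ and $\S=\emptyset$, respectively. From any $x<0$, both reach the origin in finite time, and they agree up to that time. The first then stops, while the second goes on without delay. Define
$$\PP_x\doteq\tfrac12\,(\PP_x'+\PP_x'')\quad\hbox{if}~~x<0,\qquad\qquad\PP_x\doteq\PP'_x\quad\hbox{if}~~x\geq0.$$
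This is a Markov flow. The Markov property is clear for $x\geq0$. For $x<0$, the time $T_0$ has an independent exponential summand, hence a density. Therefore $\PP''_x\{X_t=0\}=0$ for each fixed $t$. There are three cases.
\begin{itemize}
\item On $\{X_t<0\}$, the measures $\PP_x'$ and $\PP''_x$ give the same distribution to the past. The future thus has conditional law $\frac12(\PP'_{X_t}+\PP''_{X_t})=\PP_{X_t}$.
\item The event $\{X_t=0\}$ is charged only by $\PP_x'$. On it the future has law $\PP_0'=\PP_0$.
\item The event $\{X_t>0\}$ is charged only by $\PP_x''$. On it the future has law $\PP''_{X_t}=\PP_{X_t}$.
\end{itemize}
However, for every $x<0$,
$$\lim_{t\to\infty}P_t\bigl(x,[1,+\infty[\bigr)~=~p(x,1)~=~\frac12\,.$$
Since $f\geq0$, every choice of data has $\theta\equiv1$, and (\ref{phat}) gives $\widehat p(x,1)\in\{0,1\}$. So no data {\bf (Q1)--(Q4)} produce the kernels $P_t$. Property {\bf (R)} fails at $y=0$: half of the paths arriving from the left pass through the origin, whereas a path starting there never moves.}
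\end{example}

The accumulation of zeros is essential in this example.

\begin{proposition}\label{p:isol}
If $Z$ has no accumulation point, then every Markov flow satisfies {\bf (R)}.
\end{proposition}

{\bf Proof.} Let $x<y$ with $p(x,y)>0$, and choose $J=\,]y-\ve,y[\,\subset\,]x,y[$ containing no zero of $f$. A solution from $z\in J$ cannot rest in $J$, and by Lemma~\ref{l:1} it cannot move down. By (\ref{occ}) it therefore reaches $y$ at the deterministic time $\int_z^y dw/f^+(w)<\infty$. The Markov property at that time shows that $X_{T_y+\cdot}$ has law $\PP_y$ under $\PP_z$.

Fix $0<\tau<\ve/M$. A solution from $x$ reaches $y$ if and only if $X_{k\tau}\in J$ for some integer $k$. Let $K$ be the first such integer. By the Markov property at time $k\tau$, for every Borel set $B\subseteq\C$,
$$\PP_x\bigl\{K=k,~X_{T_y+\cdot}\in B\bigr\}~=~\PP_x\{K=k\}\,\PP_y(B).$$
Summing over $k$ gives {\bf (R)}. The case $y<x$ is symmetric.
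\qedbox

\end{document}
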